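\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\w}{\omega}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cl}{\operatorname{cl}}

\title[Hindman's theorem without remote points]{Hindman's theorem in topological groups without remote points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Bardyla's topological extension of Hindman's theorem, obtaining closed discrete monochromatic sets of finite sums under weaker hypotheses. As an application, let $G$ be a non-precompact topological group which is abelian, metrizable, separable or locally compact. Then every nowhere dense subset of $G$ has an open neighborhood $P$ such that each finite coloring of $G\setminus P$ admits pairwise disjoint closed discrete sets of finite sums whose union is monochromatic and dense in a non-precompact open set. We also answer a question of Bardyla by constructing an invariant exhaustive near-maximal ideal on a Polish abelian group. Finally, we show in ZFC that the cardinality hypothesis of his theorem cannot simply be deleted, even for the real line.
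\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\N=\{1,2,\ldots\}$, and topological groups are Hausdorff. For an injective sequence $A=\{a_n:n\in\N\}$ in a group, $\FS(A)$ is the set of all products $a_{n_1}\cdots a_{n_k}$ with $k\geq1$ and $n_1<\dots<n_k$. For a family $\A$ of such sequences we write $\FS(\A)=\bigcup_{A\in\A}\FS(A)$. Our starting point is the theorem of Hindman~\cite{H}.

\begin{theorem}[Hindman]
Whenever $(\N,+)$ is finitely colored, some color class contains a set of the form $\FS(A)$.
\end{theorem}

Bardyla~\cite{B} recently found a version of this theorem in which the sets $\FS(A)$ avoid a neighborhood of a prescribed small set and have a large union. To state it we recall his terminology.

A group $G$ with a topology is {\em left topological} if all maps $x\mapsto gx$ are continuous. Let $J$ be an ideal of subsets of $G$ (always with $G\notin J$), and let $S$ be a subsemigroup of $G$. Subsets of $G$ outside $J$ are called {\em positive} and form the family $J^+$. The ideal $J$ is
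\begin{itemize}
\item {\em left-invariant} if $gB\in J$ whenever $g\in G$ and $B\in J$;
\item {\em exhaustive} if $G$ is the union of an increasing sequence of open sets $O_n\in J$;
\item {\em nicely exhaustive with respect to $S$} if the sets $O_n$ can be chosen so that each $S\setminus O_n$ is a nonempty left ideal of $S$;
\item {\em near-maximal} if some ultrafilter on $G$ contains all positive open sets.
\end{itemize}
The last condition is that of~\cite[Definition~1.3]{B}, rewritten by taking complements. The set $S$ is {\em $J$-compact in $G$} if for every choice of open sets $\phi(B)\supseteq B$, $B\in J$, finitely many of them cover $S$. Consider the following property of a cardinal $\kappa$.
\begin{itemize}
\item[($*$)] Every member of $J$ lies in some $B\in J$ such that for any open sets $U_\alpha\supseteq B$, $\alpha<\kappa$, there is an open set $O\supseteq B$ with $O\setminus U_\alpha\in J$ for all $\alpha<\kappa$.
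\end{itemize}
The least cardinal without this property is denoted by $\chi(J)$. If there is none, then $\chi(J)=|G|^+$.

\begin{definition}\label{family}
Given a finite coloring of a set $X\subseteq G$, a family $\A$ of injective sequences with $\FS(\A)\subseteq X$ is called a {\em Hindman family} if
\begin{enumerate}[\rm(i)]
\item $\FS(\A)$ is monochromatic;
\item the sets $\FS(A)$, $A\in\A$, are pairwise disjoint;
\item each set $\FS(A)$, $A\in\A$, is closed and discrete in $G$.
\end{enumerate}
\end{definition}

\begin{theorem}[{Bardyla~\cite[Theorem~1.7]{B}}]\label{old}
Suppose that $G$ is a $T_1$ left topological group, $J$ is a left-invariant exhaustive ideal on $G$, and $S$ is a subsemigroup which is not $J$-compact in $G$ and satisfies $|S|<\chi(J)$. Then each $C\in J$ has an open neighborhood $P$ such that every finite coloring of $S\setminus P$ admits a family $\A$ of closed discrete sequences with properties {\rm(i)}, {\rm(ii)} and $\FS(\A)\in J^+$. If $J$ is nicely exhaustive with respect to $S$, one can also obtain {\rm(iii)}. If $J$ is not near-maximal, one can take $P\in J^+$.
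\end{theorem}

We remove nice exhaustiveness altogether and weaken the other hypotheses by means of two notions. For a family of sets $\mathcal U$, let $\St(x,\mathcal U)=\bigcup\{U\in\mathcal U:x\in U\}$.

\begin{definition}
An ideal $J$ on $G$ is {\em weakly exhaustive} if $G$ has an open cover $\bigcup_{n\in\N}\mathcal U_n$ such that $\St(x,\mathcal U_n)\in J$ for all $x\in G$ and $n\in\N$.
\end{definition}

Exhaustive ideals are weakly exhaustive: take $\mathcal U_n=\{O_n\}$. On a topological group, so is every left-invariant ideal containing a nonempty open set: choose an open $V\ni 1$ with $V^{-1}V\in J$ and take $\mathcal U_n=\{gV:g\in G\}$.

\begin{definition}
A set $C\subseteq G$ is {\em $J$-avoidable by $S$} if it has an open neighborhood $O$ such that $\{x\in S:Ex\cap O=\emptyset\}\in J^+$ for every finite $E\subseteq S$.
\end{definition}

Under the hypotheses of Theorem~\ref{old}, every $C\in J$ is $J$-avoidable by $S$ (Lemma~\ref{compare}). Hence our general result, stated next, contains Theorem~\ref{old}. A subset of $S$ is {\em central} if it belongs to a minimal idempotent ultrafilter on $S$. A topological group is {\em extremely amenable} if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. No nontrivial locally compact group has this property~\cite{GL}.

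\begin{restatable}{theorem}{general}\label{main}
Suppose that $G$ is a $T_1$ left topological group, $J$ is a left-invariant weakly exhaustive ideal on $G$, and $C\subseteq G$ is $J$-avoidable by a subsemigroup $S$. Then $C$ has an open neighborhood $P$ such that every finite coloring of $S\setminus P$ admits a Hindman family $\A$ for which $\FS(\A)$ is positive and central in $S$.

One can take $P\in J^+$ if $J$ is not near-maximal. This condition is automatic when $G$ is a topological group which is not extremely amenable.
\end{restatable}

In particular, nice exhaustiveness can be deleted from all the applications in~\cite{B}. The principal one, \cite[Theorem~1.9]{B}, treats nowhere dense sets in locally compact Polish left topological groups. It rests on the existence of remote points and on their description in~\cite{BS}. Avoidability concerns a single set $C$, and we shall verify it directly in a much larger class of topological groups. This is the main work of the paper.

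For an infinite regular cardinal $\kappa$, call a subset of a topological group {\em $\kappa$-small} if, for every neighborhood $V$ of $1$, it is covered by fewer than $\kappa$ left translates of $V$. The $\w$-small sets are called {\em precompact}. A group is {\em locally $\w$-narrow} if $1$ has an $\w_1$-small neighborhood; this includes all locally compact, separable and Lindel\"of groups. A group is {\em $\w$-balanced} if it embeds as a topological subgroup into a product of metrizable groups; this includes all abelian and all metrizable groups, see~\cite[Section~3.4]{AT}.

\begin{restatable}{theorem}{nowheredense}\label{nwd}
Let $G$ be a topological group which is $\w$-balanced or locally $\w$-narrow. For a subsemigroup $S$ of $G$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $S$ is neither nowhere dense nor precompact;
\item whenever $C\subseteq G$ is the union of a nowhere dense set and a precompact set, there is a non-precompact open set $P\supseteq C$ such that every finite coloring of $S\setminus P$ admits a Hindman family $\A$ with $\FS(\A)$ dense in a non-precompact open subset of $G$.
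\end{enumerate}
\end{restatable}

There is no restriction here on the cardinality or weight of $G$. The same method extends the Euclidean result of~\cite{B} to every dimension.

\begin{corollary}\label{normed}
Let $S$ be a dense additive subsemigroup of a nonzero normed space. Each nowhere dense set $C$ has an open neighborhood $P$ such that every finite coloring of $S\setminus P$ admits a Hindman family $\A$ for which $\FS(\A)$ is central in $S$ and dense in an unbounded open set.
\end{corollary}

Our last two results show the limits of further improvement. At the end of~\cite[Section~2]{B}, Bardyla asks whether a left-invariant exhaustive ideal on a $T_1$ left topological group can be near-maximal, and expects that it cannot. We show that it can. Let $L_0(\mathbb Z_2)$ be the Polish abelian group of Lebesgue measurable functions $[0,1]\to\mathbb Z_2$, taken modulo null sets, with the topology of convergence in measure. Note that a Tychonoff left topological group $G$ acts on its Stone--\v Cech compactification $\beta G$ by the extensions of left translations.

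\begin{restatable}{theorem}{nearmaximal}\label{near}
For a nontrivial Tychonoff Lindel\"of left topological group $G$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $G$ carries a left-invariant exhaustive near-maximal ideal;
\item the action of $G$ on $\beta G$ has a fixed point;
\item $G$ carries a left-invariant exhaustive ideal $J$, generated by open sets, such that $P\in J$ or $G\setminus P\in J$ for every open set $P$.
\end{enumerate}
The group $L_0(\mathbb Z_2)$ satisfies these conditions.
\end{restatable}

For an ideal as in (c), the semigroup $S=G$ is not $J$-compact and $\chi(J)=|G|^+$. Yet an open set $P$ and a subset of $G\setminus P$ cannot both be positive. So the conclusion $P\in J^+$ in Theorems~\ref{old} and~\ref{main} does need an extra hypothesis. Likewise, avoidability cannot be replaced by the bare assumption that $C\in J$ and $S$ is not $J$-compact.

\begin{restatable}{theorem}{realline}\label{real}
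There are a translation-invariant exhaustive ideal $J$ on $\R$ and a set $C\in J$ with the following properties:
\begin{enumerate}[\rm(i)]
\item $J$ contains all countable sets, and $\R$ is not $J$-compact;
\item for every open $P\supseteq C$, the set $\R\setminus P$ has a $2$-coloring in which one class is countable and the other contains no solution of $x+y=z$.
\end{enumerate}
Consequently, Theorem~\ref{old} is false without the hypothesis $|S|<\chi(J)$.
\end{restatable}

Section~\ref{s2} contains the ultrafilter argument behind Theorem~\ref{main}. In Section~\ref{s3} we move finite sets away from a nowhere dense set and deduce Theorem~\ref{nwd} and Corollary~\ref{normed}. Sections~\ref{s4} and~\ref{s5} are devoted to Theorems~\ref{near} and~\ref{real}, respectively.

\section{Avoidable sets and the proof of Theorem~\ref{main}}\label{s2}

In this section $G$ is a $T_1$ left topological group, $S$ is a subsemigroup, and $J$ is a left-invariant ideal on $G$. The ultrafilters on $S$ form a semigroup $\beta S_d$, in which
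$$D\in uv\iff\{s\in S:S\cap s^{-1}D\in v\}\in u.$$
We use two standard facts. First, each nonempty left ideal of $\beta S_d$ contains a minimal idempotent~\cite[Corollary~2.6 and Theorem~2.9]{HS}. Second, if $u$ is an idempotent and $D\in u$, then $D^\star=\{x\in D:S\cap x^{-1}D\in u\}$ belongs to $u$, and $S\cap x^{-1}D^\star\in u$ for all $x\in D^\star$~\cite[Lemma~4.14]{HS}.

Our first lemma is the argument of~\cite[Proposition~2.4]{B}, phrased without ultrafilters.

\begin{lemma}\label{compare}
If $S$ is not $J$-compact in $G$ and $|S|<\chi(J)$, then every $C\in J$ is $J$-avoidable by $S$.
\end{lemma}

\begin{proof}
Let $\phi$ witness that $S$ is not $J$-compact, and take $B\supseteq C$ as in ($*$) for $\kappa=|S|$. The sets $U_s=s\phi(s^{-1}B)$, $s\in S$, are open and contain $B$. So there is an open $O\supseteq B$ with $O\setminus U_s\in J$ for all $s\in S$. Suppose that $X=\{x\in S:Ex\cap O=\emptyset\}\in J$ for some finite $E\subseteq S$. Then $B'=X\cup\bigcup_{s\in E}s^{-1}(O\setminus U_s)\in J$ and $S\subseteq\phi(B')\cup\bigcup_{s\in E}\phi(s^{-1}B)$, contrary to the choice of $\phi$.
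\end{proof}

Next we adapt the Galvin--Glazer construction. Invariance of $J$ lets us control all new products at each step, which is why nice exhaustiveness is unnecessary.

\begin{lemma}\label{discrete}
Let $J$ be weakly exhaustive, and let $u\in\beta S_d$ be an idempotent with $u\subseteq J^+$. Then each $D\in u$ contains a set $\FS(A)$ which is closed and discrete in $G$.
\end{lemma}

\begin{proof}
Let the families $\mathcal U_n$ witness weak exhaustiveness, and put $F_0=\emptyset$. Suppose that $a_1,\dots,a_{n-1}$ have been chosen and that the set $F_{n-1}$ of their increasing products lies in $D^\star$. Since $J$ contains all singletons, the set
$$B_n=F_{n-1}\cup\bigcup\{\St(y,\mathcal U_i):y\in F_{n-1},\ i\leq n\}$$
belongs to $J$. For each $y\in F_{n-1}\cup\{1\}$ both $S\cap y^{-1}D^\star$ and $S\setminus y^{-1}B_n$ belong to $u$. Choose $a_n$ in the intersection of these finitely many sets. All products ending with $a_n$ then lie in $D^\star\setminus B_n$.

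The resulting sequence $A$ is injective, and $\FS(A)\subseteq D$. If $U\in\mathcal U_i$ meets $F_m$, then $U\subseteq B_n$ for all $n>\max(i,m)$, and so $U\cap\FS(A)\subseteq F_{\max(i,m)}$. Thus each point of $G$ has a neighborhood meeting $\FS(A)$ in a finite set. As $G$ is $T_1$, the lemma follows.
\end{proof}

\begin{lemma}\label{fixed}
If $G$ is Tychonoff and $J$ is near-maximal, then $G$ fixes a point of $\beta G$. If $G$ is moreover a topological group, then it is extremely amenable.
\end{lemma}

\begin{proof}
If there is no fixed point, compactness gives a finite open cover $N_1,\dots,N_k$ of $\beta G$ and elements $g_i\in G$ with $g_iN_i\cap N_i=\emptyset$. Some $N_i\cap G$ is positive. This set and its translate by $g_i$ are disjoint positive open sets, contradicting near-maximality.

If $G$ acts continuously on a compact Hausdorff space $X$ and $x\in X$, then $g\mapsto gx$ extends to a continuous map $\beta G\to X$. This map is equivariant by the density of $G$, so it sends a fixed point to a fixed point.
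\end{proof}

These lemmas give the general theorem, whose statement we recall.

\general*

\begin{proof}
Let $O$ witness avoidability. Denote by $L$ the set of ultrafilters on $S$ which contain $S\setminus B$ for all $B\in J$ and $S\setminus s^{-1}O$ for all $s\in S$. By the choice of $O$ these sets have the finite intersection property, so $L\neq\emptyset$. For $t\in S$ we have
$$S\cap t^{-1}(S\setminus B)=S\setminus t^{-1}B,\qquad S\cap t^{-1}(S\setminus s^{-1}O)=S\setminus(st)^{-1}O.$$
Hence $L$ is a left ideal of $\beta S_d$ and contains a minimal idempotent $u$. Clearly $u\subseteq J^+$. Since $S\setminus s^{-1}O\in u$ for every $s\in S$, we also have $S\setminus O\in uu=u$.

If $J$ is not near-maximal, there is a positive open set $Q$ with $Q\cap S\notin u$, and we put $P=O\cup Q$. Otherwise put $P=O$. In both cases $S\setminus P\in u$.

Given a finite coloring of $S\setminus P$, let $D$ be the color class belonging to $u$. As in~\cite{B}, we exhaust $D$: by Zorn's lemma there is a maximal Hindman family $\A$ with $\FS(\A)\subseteq D$. Maximality and Lemma~\ref{discrete} give $D\setminus\FS(\A)\notin u$. So $\FS(\A)$ belongs to $u$ and is therefore positive and central. The last assertion of the theorem follows from Lemma~\ref{fixed}.
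\end{proof}

The centrality conclusion is already implicit in~\cite[Corollary~2.5]{B} under the hypotheses made there.

\section{Movable families and the proof of Theorem~\ref{nwd}}\label{s3}

A single finite set is easily translated off a nowhere dense set $C$. The difficulty is to translate all finite sets into one open set whose closure misses $C$. We do this by making the target sets locally finite. Translating finite sets into mutually separated positions is a familiar device, used for instance by Pachl~\cite{P}. Here we must allow for there being more finite sets than available positions.

We begin with a lemma on metrizable groups. The facts about clubs and stationary sets used below can be found in~\cite[Chapter~8]{J}.

\begin{lemma}\label{club}
Let $M$ be a metrizable topological group, let $\kappa$ be an uncountable regular cardinal, and let $X\subseteq M$ have no dense subset of size less than $\kappa$. Then there are points $a_\xi\in X$, $\xi<\kappa$, and a locally finite indexed family $(Z_\xi)_{\xi<\kappa}$ of open subsets of $M$ with the following property: for each $z\in M$ there are an open set $O_z\ni z$ and a club $\Gamma_z\subseteq\kappa$ such that $O_za_\xi\subseteq Z_\xi$ for all $\xi\in\Gamma_z$.
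\end{lemma}

\begin{proof}
Fix a compatible right-invariant metric $d$, and let $B(r)$ be the open ball of radius $r$ about $1$. These balls are symmetric, $B(r)B(s)\subseteq B(r+s)$, and $d(x,y)<r$ if and only if $xy^{-1}\in B(r)$.

Choose a maximal $1/n$-separated subset of $X$ for each $n$. Their union is dense in $X$, so one of them has size at least $\kappa$. Thus there are $\delta>0$ and points $a_\xi\in X$, $\xi<\kappa$, with $d(a_\xi,a_\eta)\geq5\delta$ for $\xi\neq\eta$. Passing to a subfamily of size $\kappa$, we may assume that a single ball $N=B(1/n)$ satisfies
\begin{equation}\label{conj}
a_\xi Na_\xi^{-1}\subseteq B(\delta)\quad\text{for all }\xi<\kappa.
\end{equation}
For $z\in M$ let $m(z)$ be the least $m\in\N$ with $z^{-1}B(10/m)z\subseteq B(5\delta)$. Since $a_\xi a_\eta^{-1}\notin B(5\delta)$, we have
\begin{equation}\label{sep}
d(za_\xi,za_\eta)\geq10/m(z)\quad\text{for }\xi\neq\eta.
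\end{equation}

Let $H_\xi$ be the subgroup generated by $\{a_\eta:\eta<\xi\}$, and put $H=H_\kappa$. The formula $\rho(x,y)=\inf_{h\in H}d(x,yh)$ defines a pseudometric $\rho\leq d$ such that $\rho(xh,y)=\rho(x,y)$ for $h\in H$. By Stone's paracompactness theorem, for each $m$ the space $(M,\rho)$ has a locally finite cover $\mathcal W_m$ by nonempty open sets of $\rho$-diameter less than $1/m$. Fix a point $b_\Omega$ in each member $\Omega$ of these covers.

Let $z\in M$ and $m=m(z)$. Choose $\Omega(z)\in\mathcal W_m$ containing $z$, write $b=b_{\Omega(z)}$, and choose $h(z)\in H$ with $d(z,bh(z))<1/m$. Put
$$O_z=\Omega(z)\cap B(1/m)z\cap zB(\delta).$$
The set of those $\xi$ for which $d(za_\xi,bh_\xi)<5/m$ for some $h_\xi\in H_\xi$ is nonstationary. Otherwise Fodor's lemma, applied at limit ordinals, would give $\gamma<\kappa$ with $h_\xi\in H_\gamma$ for $\kappa$ many $\xi$. As $|H_\gamma|<\kappa$, two of these $h_\xi$ would coincide, contradicting~\eqref{sep}. Hence there is a club $\Gamma_z$ such that
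\begin{equation}\label{far}
h(z)\in H_\xi\quad\text{and}\quad d(za_\xi,bH_\xi)\geq5/m\quad\text{for all }\xi\in\Gamma_z.
\end{equation}
Define $Z_\xi=\bigcup\{O_za_\xi:z\in M,\ \xi\in\Gamma_z\}$. It remains to prove local finiteness.

Fix $w\in M$, and choose $m_0$ with $w^{-1}B(10/m_0)w\subseteq N$. Choose $0<r<1/m_0$ so that the $\rho$-ball of radius $r$ about $w$ meets only finitely many members of $\bigcup_{m\leq m_0}\mathcal W_m$. Put $O=wN\cap B(r)w$. If $Z_\xi$ meets $O$, there is a triple $(z,z',\xi)$ with
$$z'\in O_z,\qquad \xi\in\Gamma_z,\qquad z'a_\xi\in O.$$
For such a triple $z\in wNa_\xi^{-1}B(\delta)$, so~\eqref{conj} gives
$$z^{-1}B(10/m_0)z\subseteq B(\delta)\,a_\xi N^3a_\xi^{-1}B(\delta)\subseteq B(5\delta).$$
Thus $m(z)\leq m_0$. Moreover, $z'\in\Omega(z)$ and $\rho(z',w)=\rho(z'a_\xi,w)<r$. Therefore only finitely many pairs $(m(z),\Omega(z))$ arise from these triples.

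Suppose that triples $(z_1,z_1',\xi)$ and $(z_2,z_2',\eta)$ with $\xi<\eta$ give the same pair $(m,\Omega)$, and let $b=b_\Omega$. By right invariance,
\begin{align*}
d(z_2a_\eta,bh(z_1)a_\xi)&\leq d(z_2,z_2')+d(z_2'a_\eta,z_1'a_\xi)+d(z_1',z_1)+d(z_1,bh(z_1))\\
&<3/m+2r<5/m.
\end{align*}
Since $h(z_1)a_\xi\in H_{\xi+1}\subseteq H_\eta$, this contradicts~\eqref{far} for $z_2$. So each pair accounts for at most one index, and $O$ meets $Z_\xi$ for only finitely many $\xi$.
\end{proof}

For the rest of this section $G$ is an $\w$-balanced or locally $\w$-narrow topological group, and $\theta$ is the least infinite regular cardinal such that $1$ has a $\theta$-small neighborhood. Thus no nonempty open set is $\kappa$-small for an infinite regular $\kappa<\theta$. If $\theta>\w_1$, then $G$ is $\w$-balanced.

\begin{lemma}\label{small}
The product of two $\kappa$-small sets is $\kappa$-small. Every countable subset of $G$ lies in an open subgroup of the form $\bigcup_{n\in\N}K_n$, where the $K_n$ are open symmetric $\theta$-small neighborhoods of $1$ with $K_n^3\subseteq K_{n+1}$.
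\end{lemma}

\begin{proof}
Let $K,K'$ be $\kappa$-small, and let $V$ be a neighborhood of $1$. Choose sets $Y$ and $X_y$, $y\in Y$, of size less than $\kappa$ with $K'\subseteq YV$ and $K\subseteq X_y\,yVy^{-1}$. Then $KK'\subseteq\bigcup_{y\in Y}X_yyV^2$, and the first assertion follows from the regularity of $\kappa$.

Given $\{y_n:n\in\N\}$, start with any open symmetric $\theta$-small neighborhood $K_1$ of $1$ and put $K_{n+1}=K_n^3\cup K_n\{y_n,y_n^{-1}\}K_n$.
\end{proof}

Passing to an open subgroup preserves our assumption on $G$, the value of $\theta$, and the meaning of $\kappa$-smallness. Up to and including Proposition~\ref{thick} we therefore assume that
\begin{equation}\label{standing}
G=\bigcup_{n\in\N}K_n,\quad\text{with }K_n\text{ as in Lemma~\ref{small}}.
\end{equation}
We also fix a nowhere dense set $C\subseteq G$ and call an open set {\em free} if its closure misses $C$. Open subsets of free sets are free, and so are locally finite unions of free sets. By regularity of $G$, every nonempty open set contains a nonempty free set.

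\begin{definition}
A family $\E$ of finite subsets of $G$ is {\em movable} if for every nonempty open $U\subseteq G$ there is a free set $W$ such that each $E\in\E$ satisfies $Ex\subseteq W$ for some $x\in U$. We call such a set $W$ a {\em target for $(\E,U)$}.
\end{definition}

\begin{lemma}\label{add}
A union of fewer than $\theta$ movable families is movable.
\end{lemma}

\begin{proof}
We use induction on the number $\kappa<\theta$ of families. For finite $\kappa$, take the union of the targets. For singular $\kappa$, divide the families into $\operatorname{cf}(\kappa)$ groups of size less than $\kappa$ and apply the inductive hypothesis twice. So let $\kappa$ be infinite and regular, and fix a nonempty open set $U$.

\smallskip
{\em Case 1: $\theta=\w_1$.} Then $\kappa=\w$; denote the families by $\E_n$, $n\in\N$. Replacing $\E_n$ by $\{E\in\bigcup_{i\leq n}\E_i:|E|\leq n\}$, we may assume that its members have at most $n$ elements. As $U$ is not precompact, there are an open symmetric neighborhood $V$ of $1$ and points $a_j\in U$, $j\in\N$, with $a_i^{-1}a_j\notin V^4$ for $i\neq j$. By~\eqref{standing} we can write $G=\bigcup_{i\in\N}y_iV$. Put $O_n=\bigcup_{i\leq n}y_iV$, and let $W_{n,j}$ be a target for $(\E_n,U\cap a_jV)$. The set
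$$W=\bigcup_{n\in\N}\ \bigcup_{j\leq n^2+1}\bigl(W_{n,j}\setminus\overline{O_n}\bigr)$$
is a locally finite union of free sets, so it is free.

Let $E\in\E_n$. For fixed $e\in E$ and $i\leq n$, the set $ea_jV$ meets $y_iV$ for at most one $j$. So for some $j\leq n^2+1$ the open set $Ea_jV$ misses $O_n$, and hence misses $\overline{O_n}$. Choose $x\in U\cap a_jV$ with $Ex\subseteq W_{n,j}$. Then $Ex\subseteq W$.

\smallskip
{\em Case 2: $\theta>\w_1$.} Repeating families if $\kappa=\w$, we may assume that they are listed as $\E_\alpha$, $\alpha<\kappa$, where $\kappa<\theta$ is regular and uncountable. Choose a neighborhood $V$ of $1$ such that $U$ is not covered by fewer than $\kappa$ left translates of $V$. Since $G$ is $\w$-balanced, there are a continuous homomorphism $\pi$ into a metrizable group $M$ and a neighborhood $V'$ of $1_M$ with $\pi^{-1}(V')\subseteq V$. If $Y\subseteq U$ and $\pi(Y)$ is dense in $\pi(U)$, then $U\subseteq YV$. Hence Lemma~\ref{club} applies to $X=\pi(U)$ and provides $a_\xi$, $Z_\xi$, $O_z$ and $\Gamma_z$.

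Let $\{N_n:n\in\N\}$ be an open base at $1_M$. By Solovay's theorem, $\kappa$ can be partitioned into stationary sets $I_{\alpha,n}$, where $\alpha<\kappa$ and $n\in\N$. For $\xi\in I_{\alpha,n}$ the open set $U_\xi=U\cap\pi^{-1}(N_na_\xi)$ is nonempty; let $W_\xi$ be a target for $(\E_\alpha,U_\xi)$. By local finiteness the set
$$W=\bigcup_{\xi<\kappa}\bigl(W_\xi\cap\pi^{-1}(Z_\xi)\bigr)$$
is free. Given $E\in\E_\alpha$, choose $n$ with $\pi(e)N_n\subseteq O_{\pi(e)}$ for all $e\in E$. Next choose $\xi\in I_{\alpha,n}\cap\bigcap_{e\in E}\Gamma_{\pi(e)}$, and then $x\in U_\xi$ with $Ex\subseteq W_\xi$. For each $e\in E$ we have $\pi(ex)\in O_{\pi(e)}a_\xi\subseteq Z_\xi$. Thus $Ex\subseteq W$.
\end{proof}

Write $[K]^{\leq k}$ for the family of subsets of $K$ with at most $k$ elements.

\begin{lemma}\label{ind}
The family $[K]^{\leq k}$ is movable for every $\theta$-small set $K$ and every integer $k\geq0$.
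\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Assume the assertion for $k$ and all $\theta$-small sets. Fix a $\theta$-small set $K$ and a nonempty open set $U$. Choose a symmetric $\theta$-small neighborhood $V$ of $1$ and a nonempty open $U'$ with $VU'\subseteq U$. Choose $Y$ with $|Y|<\theta$ and $K\subseteq YV$.

For each $y\in Y$ the family $\E_y=\{\{y\}\cup E:E\in[KV]^{\leq k}\}$ is movable. Indeed, given a nonempty open set $O$, choose a nonempty free set $W'\subseteq yO$. Since $KV$ is $\theta$-small, there is a target $W''$ for $([KV]^{\leq k},y^{-1}W')$. Then $W'\cup W''$ is a target for $(\E_y,O)$.

By Lemma~\ref{add} there is a target $W$ for $(\bigcup_{y\in Y}\E_y,U')$. A nonempty set $E\in[K]^{\leq k+1}$ contains a point $yv$ with $y\in Y$ and $v\in V$. Then $Ev^{-1}\in\E_y$, so $Ev^{-1}x\subseteq W$ for some $x\in U'$. As $v^{-1}x\in U$, the set $W$ is a target for $([K]^{\leq k+1},U)$.
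\end{proof}

The next proposition takes the place of remote points.

\begin{proposition}\label{thick}
For each nonempty open $U\subseteq G$ there is a free set $W$ with the following property. For every finite $E\subseteq G$ there is a precompact set $K$ such that each $t\in G\setminus K$ satisfies $Etx\subseteq W$ for some $x\in U$.
\end{proposition}

\begin{proof}
If $\theta>\w$, then Lemmas~\ref{add} and~\ref{ind} show that the family $\bigcup_n[K_n]^{\leq n}$ of all finite sets is movable, and we can take $K=\emptyset$.

Let $\theta=\w$. Shrinking $U$, assume that $U\subseteq K_m$ for some $m$. Let $W_n$ be a target for $([K_{n+3}]^{\leq n},U)$. The locally finite union $W=\bigcup_n(W_n\setminus\overline{K_n})$ is free. Given $E$, choose $l\geq\max(m,|E|)$ with $E\subseteq K_l$, and put $K=K_{l+1}$. If $t\notin K$, then $t\in K_{n+2}\setminus K_{n+1}$ for some $n\geq l$. Since $Et\in[K_{n+3}]^{\leq n}$, there is $x\in U$ with $Etx\subseteq W_n$. The open set $EtU$ misses $K_n$, for otherwise $t\in K_n^3\subseteq K_{n+1}$. Hence it misses $\overline{K_n}$, and $Etx\subseteq W$.
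\end{proof}

We now drop assumption~\eqref{standing} and return to the second main result.

\nowheredense*

\begin{proof}
If (b) holds, then $\overline S$ contains a non-precompact open set. Since closures of precompact sets are precompact, (a) follows.

Assume (a), and let $q$ be an interior point of $\overline S$. By Lemma~\ref{small}, $Sq$ is not precompact. So there are an open symmetric neighborhood $V$ of $1$ with $qV\subseteq\overline S$ and points $s_n\in S$ such that $(s_nq)^{-1}s_mq\notin V^4$ for $n\neq m$. The sets $s_nqV$ are pairwise disjoint, and each left translate of $V$ meets at most one of them.

Let $J$ consist of all subsets of sets $B\cup LV$, where $B$ is nowhere dense and $L$ is finite. The disjoint open sets $\bigcup_ns_{2n}qV$ and $\bigcup_ns_{2n+1}qV$ are not in $J$. Hence $J$ is an ideal and is not near-maximal. It is left-invariant and contains $V$, so it is weakly exhaustive. It also contains all precompact sets. In particular, $C\subseteq C_0\cup L_0V$ with $C_0$ nowhere dense and $L_0$ finite.

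Let $G_0$ be an open subgroup as in Lemma~\ref{small} which contains $q$ and all $s_n$. Put $S_0=S\cap G_0$ and $U=qV\cap G_0$. Then $s_nU\subseteq\overline S\cap G_0\subseteq\overline{S_0}$. Apply Proposition~\ref{thick} in $G_0$ to $C_0\cap G_0$ and $U$, obtaining $W$. As $G_0$ is closed, the open set $O=(G\setminus\overline W)\cup L_0V$ contains $C$.

Fix a finite $E\subseteq S_0$. A precompact set $K$ contains only finitely many $s_n$, because $Kq$ is precompact. Therefore the open set
$$T_n=\{x\in s_nU:Ex\subseteq W\}\subseteq\overline{S_0}$$
is nonempty for all large $n$. If $B$ is nowhere dense and $L$ is finite, then for large $n$ the set $T_n\setminus\overline B$ misses $LV$ and contains a point of $S_0$. Thus $\{x\in S_0:Ex\subseteq W\}\in J^+$. After removing $E^{-1}L_0V\in J$ from this set, we see that $\{x\in S_0:Ex\cap O=\emptyset\}\in J^+$. So $C$ is $J$-avoidable by $S_0$.

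Theorem~\ref{main} now provides a positive, hence non-precompact, open set $P\supseteq C$. Restricting a finite coloring of $S\setminus P$ to $S_0\setminus P$, we get a Hindman family $\A$ with $\FS(\A)\in J^+$. Let $Q$ be the interior of $\overline{\FS(\A)}$. Since $\FS(\A)\setminus Q$ is nowhere dense, $Q$ is positive and therefore not precompact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{normed}]
A normed space is metrizable and has no proper open subgroups, so~\eqref{standing} holds. Let $J$ be the exhaustive invariant ideal generated by the bounded sets and the nowhere dense sets. Take $W$ from Proposition~\ref{thick}, with $U$ the open unit ball. For each finite $E$ the open set $\{x:E+x\subseteq W\}$ is unbounded, so its intersection with $S$ is positive. Thus the complement of $\overline W$ witnesses that $C$ is $J$-avoidable by $S$. It remains to apply Theorem~\ref{main} and note that every positive set is dense in an unbounded open set.
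\end{proof}

We do not know whether Theorem~\ref{nwd} holds for all topological groups. The restriction on $G$ was used only in Case~2 of Lemma~\ref{add}.

\section{Fixed points and the proof of Theorem~\ref{near}}\label{s4}

We need the following Borsuk--Ulam type theorem. It is a special case of the lemma of~\cite{V}, applied to the unit sphere of $R$.

\begin{theorem}[Volovikov]\label{vol}
Let $F=\mathbb Z_2^k$ act orthogonally on a Euclidean space $R$ of dimension $n\geq1$, fixing no nonzero vector. Let $F$ act freely and simplicially on an $(n-1)$-connected finite complex $\Delta$. Then every continuous equivariant map $\Delta\to R$ has a zero.
\end{theorem}

Farah and Solecki~\cite{FS} used theorems of this type to prove extreme amenability of $L_0$ groups. We follow that idea, together with the parametrization of step functions familiar from necklace splitting~\cite{A}. A fixed point in $\beta G$ requires us to handle all bounded continuous functions, not only the uniformly continuous ones.

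\begin{lemma}\label{coset}
Let $F$ be a finite subgroup of $G=L_0(\mathbb Z_2)$. Every continuous map $f:G\to\R^d$ is constant on some coset of $F$.
\end{lemma}

\begin{proof}
We may assume that $F$ is nontrivial. It acts on
$$R=\Bigl\{(v_g)_{g\in F}\in(\R^d)^F:\sum_{g\in F}v_g=0\Bigr\}$$
by $(hv)_g=v_{g+h}$, and only $0$ is fixed. Put $n=\dim R$, and let $\Delta$ be the join of $n+1$ copies of the discrete set $F$. This complex is $(n-1)$-connected, and the diagonal action of $F$ on it is free.

For a point $p=t_0g_0\oplus\dots\oplus t_ng_n$ of $\Delta$, divide $[0,1]$ into consecutive intervals of lengths $t_0,\dots,t_n$, and let $\psi(p)$ be the function which agrees with $g_i$ on the $i$th interval. The map $\psi:\Delta\to G$ is continuous, and $\psi(hp)=h+\psi(p)$ for $h\in F$. Hence
$$p\mapsto\Bigl(f(g+\psi(p))-\frac1{|F|}\sum_{h\in F}f(h+\psi(p))\Bigr)_{g\in F}$$
is a continuous equivariant map $\Delta\to R$. By Theorem~\ref{vol} it vanishes at some $p$, and $f$ is constant on $F+\psi(p)$.
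\end{proof}

This allows us to settle the question on near-maximal ideals.

\nearmaximal*

\begin{proof}
Lemma~\ref{fixed} gives (a)$\Rightarrow$(b). For (c)$\Rightarrow$(a), take any ultrafilter containing the complements of all members of $J$; it contains every positive open set.

To prove (b)$\Rightarrow$(c), let $p\in\beta G$ be fixed, and let $\mathcal F$ be the family of closed sets $Z\subseteq G$ with $p\in\cl_{\beta G}Z$. The space $G$ is normal, so $\cl_{\beta G}(Z\cap Z')=\cl_{\beta G}Z\cap\cl_{\beta G}Z'$ for closed $Z,Z'$. Thus $\mathcal F$ is closed under finite intersections, and
$$J=\{B\subseteq G:B\cap Z=\emptyset\text{ for some }Z\in\mathcal F\}$$
is an ideal generated by open sets. It is left-invariant because $p$ is fixed.

The trace on $G$ of each closed neighborhood of $p$ belongs to $\mathcal F$. Consequently, $J$ contains every set whose closure in $\beta G$ omits $p$. Since $G$ is nontrivial, $p\notin G$, so every point of $G$ has an open neighborhood in $J$. By the Lindel\"of property, $J$ is exhaustive. Finally, let $P$ be open. If $G\setminus P\in\mathcal F$, then $P\in J$. Otherwise $p\notin\cl_{\beta G}(G\setminus P)$, and $G\setminus P\in J$.

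Now let $G=L_0(\mathbb Z_2)$. For a finite subgroup $F$ and a finite set $\Phi$ of continuous real functions on $\beta G$, consider the closed set
$$\{p\in\beta G:f(gp)=f(p)\text{ for all }g\in F\text{ and }f\in\Phi\}.$$
It is nonempty by Lemma~\ref{coset}. Finitely generated subgroups of $G$ are finite, so these sets have the finite intersection property. Any common point is fixed by $G$, which proves (b).
\end{proof}

\section{Sum-free sets and the proof of Theorem~\ref{real}}\label{s5}

There is a Cantor set in $\R$ which is linearly independent over $\mathbb Q$, see~\cite[Section~19.A]{K}. Multiplying pairwise disjoint small clopen pieces of it by suitable nonzero rationals, we obtain Cantor sets $\Lambda_n\subseteq(n,n+1)$, $n\in\N$, whose union $\Lambda$ is still linearly independent. A nonzero real has at most one representation as a difference of two elements of $\Lambda$. So two distinct points lie in at most one translate of $\Lambda$.

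For a closed set $F\subseteq\R$ put $R_F=\{(x,y):x,y,x+y\in F\}$. Call $F$ {\em rich} if no countable set meets $\{x,y\}$ for every $(x,y)\in R_F$. We write $\mathfrak c=2^{\aleph_0}$.

\begin{lemma}\label{rich}
A rich closed set $F$ cannot be covered by fewer than $\mathfrak c$ translates of $\Lambda$.
\end{lemma}

\begin{proof}
By recursion we find an uncountable set $R_0\subseteq R_F$ on which both coordinate projections are injective. After removing countably many points, $R_0$ has no isolated points. Every open rectangle meeting $R_0$ then contains two arbitrarily small closed rectangles whose interiors meet $R_0$ and whose projections to each axis are disjoint. Iterating this and using that $R_F$ is closed, we get a Cantor set $R_1\subseteq R_F$ on which both projections are injective.

Suppose that $F\subseteq T+\Lambda$ with $|T|<\mathfrak c$. Extend $\Lambda$ to a Hamel basis $\mathcal B$. Choose $\mathcal B_0\subseteq\mathcal B$ whose rational span $H$ contains $T$ and has size less than $\mathfrak c$. Let $\ell:\R\to\mathbb Q$ be the $\mathbb Q$-linear map equal to $0$ on $\mathcal B_0$ and to $1$ on $\mathcal B\setminus\mathcal B_0$. Then $\ell=0$ on $F\cap H$ and $\ell=1$ on $F\setminus H$. Since $|H|<\mathfrak c$, some $(x,y)\in R_1$ has $x,y\notin H$. But then $x+y\in F$ and $\ell(x+y)=2$, which is impossible.
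\end{proof}

The set $C$ will be built by a recursion modelled on Mazurkiewicz's classical construction of a planar set meeting every line in two points.

\realline*

\begin{proof}
Let $\mu_n$ be an atomless Borel probability measure on $\Lambda_n$, and let $\mu=\sum_n\mu_n$. This is an infinite Borel measure on $\R$. It is finite on bounded sets, and hence outer regular. Let $J$ consist of the sets $B$ such that every translate of $B$ lies in an open set of finite $\mu$-measure.

Then $J$ is a translation-invariant ideal. It contains all bounded sets, so it is exhaustive. By outer regularity it contains every set which meets each translate of $\Lambda$ in a countable set. Assigning to each $B\in J$ an open superset of finite measure shows that $\R$ is not $J$-compact. This proves (i).

List the rich closed sets as $F_\alpha$, $\alpha<\mathfrak c$. We choose points $c_\alpha\in F_\alpha$ recursively. At stage $\alpha$, fewer than $\mathfrak c$ translates of $\Lambda$ contain two distinct points chosen earlier. By Lemma~\ref{rich} we can take $c_\alpha$ outside all these translates. The set $C=\{c_\alpha:\alpha<\mathfrak c\}$ meets each translate of $\Lambda$ in at most two points, so $C\in J$.

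If $P\supseteq C$ is open, then $F=\R\setminus P$ misses $C$ and so is not rich. Let $N$ be a countable set meeting $\{x,y\}$ for all $(x,y)\in R_F$. The coloring with classes $F\cap N$ and $F\setminus N$ satisfies (ii). For this coloring every monochromatic set $\FS(\A)$ lies in $N$, and therefore belongs to $J$.
\end{proof}

Theorem~\ref{old} forces $\chi(J)\leq\mathfrak c$ for this ideal, while $\chi(J)\geq\aleph_1$ by~\cite[Proposition~2.6]{B}. Under the Continuum Hypothesis, therefore, even the inequality $|S|\leq\chi(J)$ would not suffice in Theorem~\ref{old}.

\begin{thebibliography}{99}

\bibitem{A} N.~Alon, {\em Splitting necklaces}, Adv. Math. {\bf 63} (1987), 247--253.

\bibitem{AT} A.~Arhangel'skii, M.~Tkachenko, {\em Topological Groups and Related Structures}, Atlantis Press/World Scientific, 2008.

\bibitem{B} S.~Bardyla, {\em Extensions of Hindman's theorem via finite colorings of topological groups}, arXiv:2608.31088 (2026).

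\bibitem{BS} S.~Bardyla, J.~\v Supina, {\em New approaches to remote points}, arXiv:2606.27943 (2026).

\bibitem{FS} I.~Farah, S.~Solecki, {\em Extreme amenability of $L_0$, a Ramsey theorem, and L\'evy groups}, J. Funct. Anal. {\bf 255} (2008), 471--493.

\bibitem{GL} E.~Granirer, A.~T.~Lau, {\em Invariant means on locally compact groups}, Illinois J. Math. {\bf 15} (1971), 249--257.

\bibitem{H} N.~Hindman, {\em Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A {\bf 17} (1974), 1--11.

\bibitem{HS} N.~Hindman, D.~Strauss, {\em Algebra in the Stone--\v Cech Compactification}, 2nd ed., De Gruyter, 2012.

\bibitem{J} T.~Jech, {\em Set Theory}, 3rd ed., Springer, 2003.

\bibitem{K} A.~S.~Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{P} J.~Pachl, {\em Ambitable topological groups}, Topology Appl. {\bf 156} (2009), 2200--2208.

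\bibitem{V} A.~Yu.~Volovikov, {\em On a topological generalization of the Tverberg theorem}, Math. Notes {\bf 59} (1996), 324--326.

\end{thebibliography}

\end{document}
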